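\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\newtheorem*{Cl}{Claim}

\newcommand\tc{\mathrm{TC}^0}
\newcommand\vtc{\mathit{VTC}^0}
\newcommand\vtcb{\overline{\mathit{VTC}^0}}
\newcommand\imul{\mathit{IMUL}}
\newcommand\Div{\mathit{DIV}}
\newcommand\io{\mathit{IOpen}}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\monus{\mathbin{\dot{\smash-}}}

\title{Open induction from integer division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that the bounded arithmetic $\vtc$, with an axiom for iterated multiplication, proves
quantifier-free induction ($\io$) for binary integers. His argument combines a formalization of Lagrange inversion
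with the theory of valued fields. We give a short proof that needs neither. It shows by induction on the degree that
each real root of a polynomial~$f$ has an integer part, using the remainder of $x^n$ modulo~$f$ to lower the degree.
We also derive the extension of the theorem to minimization for sharply bounded formulas.
\end{abstract}

\section{Introduction}

A theory of bounded arithmetic associated with a complexity class describes what can be proved when only concepts
from that class are available. For the ring of integers, the relevant class is uniform~$\tc$. It contains addition
and multiplication, and by Hesse, Allender, and Barrington~\cite{hab}, also division and iterated multiplication. The
associated theory is $\vtc$ of Nguyen and Cook~\cite{nc,cn}. It has induction over unary numbers, which serve as
lengths and indices, but its axioms include no induction over binary integers.

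Nevertheless, Je\v r\'abek~\cite[Thm.~6.8]{j15} showed that $\vtc$ with the iterated multiplication axiom $\imul$
proves $\io$, the induction schema for open formulas in the language of ordered rings, for binary integers. He deduced
minimization for the sharply bounded formulas of Buss's language as well. He later proved $\imul$ in $\vtc$
itself~\cite{j22}, and these results underlie his work on analytic functions and exponential integer
parts~\cite{j23a,j23b}.

By a theorem of Shepherdson~\cite{shep}, proving $\io$ amounts to finding integer parts of the real roots of
polynomials. The proof in~\cite{j15}, which is the only one we know of, takes its main idea from the $\tc$
root-finding algorithm of~\cite{j12}: expand the inverse of the polynomial in a power series. It verifies the Lagrange
inversion formula by a simultaneous induction on three identities for generalized Catalan numbers, and then estimates
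the coefficients and the truncation error. As the series converges only for special polynomials, the general case is
reached through an $\omega$-saturated model, the completion of its fraction field, and the characterization of
real-closed fields by henselian valuations.

In this paper we give a more elementary proof. Let $\alpha$ be a real root of a polynomial~$f$ of degree~$d$. Apart from
a trivial case, an affine substitution makes $f$ monic and gives it a complex root~$\beta$ at least twice as large
as~$\alpha$ in modulus. The remainder $g$ of $x^n$ modulo~$f$ is then exponentially larger at~$\beta$ than
at~$\alpha$. For large~$n$, interpolation shows that $g$ cannot stay small throughout $[\alpha,\alpha+1]$. It crosses
an integer threshold in this interval, and the crossing point is algebraic of degree less than~$d$. By induction
this point has an integer part, hence so does~$\alpha$. We never have to separate $\alpha$ from the roots near it, so
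multiple and clustered roots need no special treatment. All that must be computed in the theory is the sequence of
remainders, and this is done by integer division.

Several ingredients have a history. Locating roots by means of the remainders of powers of~$x$ is a relative of
Bernoulli's method, and goes back at least to Sebasti\~ao e Silva~\cite{ses}. Computing these remainders is a case of
powering matrices of fixed dimension, which Mereghetti and Palano~\cite{mp} did by threshold circuits of constant
depth. We obtain them by Kronecker substitution, as Shunia~\cite{shu} and Prunescu~\cite{pru} do for linear
recurrences. Shunia and Prunescu~\cite[Thm.~A.2]{sp} use the same device to give a closed formula for integer parts
of radicals, with exponents exponential in the length of the input. These works concern standard numbers rather than
provability. A recursion on the degree, by way of the derivative, also occurs in~\cite{j12}. Our contribution is the
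degree reduction of Section~\ref{sec:deg} and its use in weak arithmetic.

Section~\ref{sec:prel} lists the textbook facts we need; no result of \cite{j12,j15,j22} is assumed. The proof of
$\io$ occupies Sections \ref{sec:div} and~\ref{sec:deg}. Section~\ref{sec:buss} derives sharply bounded minimization.

\section{Preliminaries}\label{sec:prel}

The theory $\vtc$ has a sort of \emph{unary numbers} and a sort of finite sets of unary numbers. A set~$X$ can be read
as a signed \emph{binary integer}, or, by means of a pairing function, as an array of sets $X^{[i]}$ or~$X^{[i,j]}$.
We use the following facts from Cook and Nguyen~\cite[\S\S IX.2--IX.3]{cn}.

The theory has a universally axiomatized extension by definitions $\vtcb$, whose function symbols denote the $\tc$
functions. We work in this extension. A \emph{$\tc$ formula} is a formula of its language, possibly with parameters,
all of whose quantifiers are bounded unary quantifiers. Such formulas are provably equivalent to open ones, and
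comprehension, induction, and minimization \emph{over unary numbers} are provable for them. The binary integers
provably form a discretely ordered ring. Bit length, iterated sums $\sum_{i<n}y_i$, and the functions $2^k$ and
$\fl{y/2^k}$ for unary~$k$ are available with their usual properties.

The two additional axioms we consider are
\begin{gather}
\tag{$\imul$}\forall X,n\,\exists Y\,\forall i\le j<n\,
   \bigl(Y^{[i,i]}=1\land Y^{[i,j+1]}=Y^{[i,j]}\cdot X^{[j]}\bigr),\\
\tag{$\Div$}\forall P>0\,\forall Y\,\exists Q\,\bigl(PQ\le Y<P(Q+1)\bigr).
\end{gather}
The schema $\io$ consists of the formulas
\[\varphi(0)\land\forall X\,\bigl(\varphi(X)\to\varphi(X+1)\bigr)\to\forall X\ge0\,\varphi(X),\]
where $\varphi$ is an open formula of the language of ordered rings, with parameters, and all variables range over
binary integers. From now on we write binary integers in lower case too.

Throughout, $M$ is a model of~$\vtc$, $L$ is its set of unary numbers, and $Z$ is its ring of binary integers. A
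\emph{power of two} is an element $b=2^l$ with $l\in L$, and then $b^k$ means~$2^{lk}$. A family indexed by unary
numbers below a bound, or by tuples of such numbers, is \emph{coded} if it is represented by an array in~$M$. By
comprehension, applying a term of~$\vtcb$ entrywise to coded families gives a coded family. \emph{All polynomials have
standard degree.} A coded family of polynomials is a coded family of coefficient tuples of one standard length.

Let $R$ be the real closure of the fraction field of~$Z$, and let $C=R(\sqrt{-1})$. We recall (see
\cite[Ch.~2]{bpr}) that polynomials over~$R$ have the intermediate value property, that $C$ is algebraically closed,
and that real-closed ordered fields admit quantifier elimination. The modulus $\abs\cdot\colon C\to R$ is
multiplicative and satisfies the triangle inequality. A root of a nonzero polynomial over~$Z$ is bounded by the sum
of the absolute values of its coefficients, so every element of~$R$ lies below a power of two.

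The \emph{floor} of $\alpha\in R$ is the element $\fl\alpha\in Z$ with $\fl\alpha\le\alpha<\fl\alpha+1$, if there is
one. It exists whenever $\alpha$ is within a standard distance of an element of~$Z$.

\begin{Thm}[Shepherdson~\cite{shep}]\label{thm:shep}
$Z\vDash\io$ if and only if every element of~$R$ has a floor.
\end{Thm}

Although $R$ is constructed outside~$M$, we may mention its elements in inductions over~$L$. Quantifier elimination
is put to a similar use in~\cite[Lemma~7.2]{j15}.

\begin{Lem}\label{lem:def}
Let $r$ be standard, and let $S\subseteq R^r$ be definable with parameters in the ordered field~$R$. Then $S\cap Z^r$
is definable in~$M$ by a $\tc$ formula.
\end{Lem}
\begin{proof}
Each parameter is the $j$th real root of a nonzero polynomial over~$Z$ for some standard~$j$. Thus $S$ is definable
with parameters from~$Z$, and by quantifier elimination, it is so definable by an open formula. On tuples from~$Z$,
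this formula has the same truth value in $Z$ as in~$R$.
\end{proof}

\section{Division and polynomial remainders}\label{sec:div}

We begin with the reduction of division to powering due to Beame, Cook, and Hoover~\cite{bch}, which is also
formalized in~\cite[Lemma~3.3]{j15}. We state it for sequences.

\begin{Lem}\label{lem:div}
Let $\p{y_i:i<n}$ and $\p{p_i:i<n}$ be coded sequences in~$Z$, with $p_i>0$. The quotients $\fl{y_i/p_i}$ exist and
form a coded sequence in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $M\vDash\imul$;
\item[\textup{(ii)}] $M\vDash\Div$, and all the $p_i$ are equal.
\end{enumerate}
In particular, $\vtc+\imul$ proves~$\Div$.
\end{Lem}
\begin{proof}
Fix $m\ge1$ in~$L$ such that $\abs{y_i}\le2^m$ for all~$i$. It suffices to find coded sequences of integers~$z_i$ and
powers of two~$v_i$ such that
\[\abs{1/p_i-z_i/v_i}\le2^{-m}.\]
Indeed, one of the three integers within distance~$1$ of $\fl{y_iz_i/v_i}$ is then the floor of $y_i/p_i$, and
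multiplication by~$p_i$ tells us which.

In case~(ii), take $v_i=2^m$ and $z_i=\fl{2^m/p_0}$.

In case~(i), let $b_i$ be the power of two with $b_i/2\le p_i<b_i$, and put $c_i=b_i-p_i$. Apply $\imul$ to the
sequence listing each $c_i$ $m$~times in a row. The entries $Y^{[im,im+j]}$ give a coded family of powers $c_i^j$ for
$j\le m$. Take
\[v_i=b_i^m,\qquad z_i=\sum_{j<m}c_i^jb_i^{m-1-j}.\]
The sum $(b_i-c_i)z_i$ telescopes, so $p_iz_i=v_i-c_i^m$. Induction on~$j$ gives $0\le c_i^j\le(b_i/2)^j$, hence
$0\le1/p_i-z_i/v_i=c_i^m/(p_iv_i)\le2^{-m}$.
\end{proof}

The remainder of $x^k$ modulo~$f(x)$ can be read off the digits of the remainder of $b^k$ modulo~$f(b)$, for
large~$b$. We add an offset to allow for negative coefficients.

\begin{Lem}\label{lem:pow}
Assume $M\vDash\Div$. Let $f\in Z[x]$ be monic of degree $d\ge1$, and let $n\in L$. There is a coded sequence
$\p{g_k:k\le n}$ of polynomials in~$Z[x]$ of degree less than~$d$ such that
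\[g_0=1,\qquad g_{k+1}\equiv xg_k\pmod f\quad\text{for }k<n.\]
\end{Lem}
\begin{proof}
Write $H(g)$ for the largest absolute value of a coefficient of~$g$, and fix a power of two $a>H(f)$. For $g$ of degree
less than~$d$, put $Tg=xg-cf$, where $c$ is the coefficient of $x^{d-1}$ in~$g$. Then $\deg Tg<d$ and
$H(Tg)\le aH(g)$.

Let $h=a^n$ and $e(x)=h(1+x+\dots+x^{d-1})$. Since $f-2e$ is monic, there is a power of two $b>2h$ such that
$p:=f(b)>2e(b)$. For $y\in Z$, let $D(y)$ be the polynomial whose coefficients are the $d$ lowest base-$b$ digits of
$(y+e(b))\bmod p$, each decreased by~$h$. For every $g\in Z[x]$ of degree less than~$d$,
\begin{equation}\label{eq:dec}
H(g)\le h\ \text{ and }\ g(b)\equiv y\pmod p\qquad\text{imply}\qquad D(y)=g,
\end{equation}
because the coefficients of $g+e$ lie in $[0,2h]\subseteq[0,b)$, and $0\le g(b)+e(b)\le2e(b)<p$.

Put $g_k=D(b^k)$ for $k\le n$. By Lemma~\ref{lem:div}(ii), this sequence is coded, and so is the sequence of remainders
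$(g_k(b)-b^k)\bmod p$. We may therefore prove
\[H(g_k)\le a^k\quad\text{and}\quad g_k(b)\equiv b^k\pmod p\]
by induction on $k\le n$. For $k=0$, \eqref{eq:dec} gives $g_0=1$. If the statement holds for $k<n$, then
$H(Tg_k)\le a^{k+1}\le h$ and $(Tg_k)(b)\equiv bg_k(b)\equiv b^{k+1}\pmod p$. Thus $g_{k+1}=Tg_k$ by~\eqref{eq:dec}.
This gives both the statement for $k+1$ and the required recurrence.
\end{proof}

\section{Degree reduction}\label{sec:deg}

The next lemma is the main step.

\begin{Lem}\label{lem:red}
Assume $M\vDash\Div$. Let $f\in Z[x]$ be monic of degree~$d$, with roots $\alpha\in R$ and $\beta\in C$ such that
$\abs\alpha\le q$ and $\abs\beta\ge2q$ for some power of two~$q$. Then $[\alpha,\alpha+1]$ contains a root of a nonzero
polynomial in~$Z[x]$ of degree less than~$d$.
\end{Lem}
\begin{proof}
Put $\alpha_j=\alpha+j/d$ for $j<d$. By interpolation, every polynomial~$g$ of degree less than~$d$ satisfies
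\begin{equation}\label{eq:int}
g(\beta)=\sum_{j<d}\lambda_jg(\alpha_j),\qquad\text{where }
\lambda_j=\prod_{i\ne j}\frac{\beta-\alpha_i}{\alpha_j-\alpha_i}.
\end{equation}
Choose $n\in L$ with $2^n>\sum_j\abs{\lambda_j}$, and take $\p{g_k:k\le n}$ from Lemma~\ref{lem:pow}. Since $\alpha$
and~$\beta$ are roots of~$f$, we have $g_{k+1}(\alpha)=\alpha g_k(\alpha)$ and $g_{k+1}(\beta)=\beta g_k(\beta)$. Hence
\begin{equation}\label{eq:gr}
\abs{g_k(\alpha)}\le q^k\quad\text{and}\quad\abs{g_k(\beta)}\ge2^kq^k
\end{equation}
by induction on $k\le n$. This induction is available by Lemma~\ref{lem:def}: \eqref{eq:gr} is a condition on $q^k$,
$2^kq^k$, and the coefficients of~$g_k$, defined in~$R$ by a single formula with parameters $\alpha$,
$\operatorname{Re}\beta$, and $\operatorname{Im}\beta$.

If $\abs{g_n(\alpha_j)}\le q^n$ for all~$j$, then \eqref{eq:int} gives $\abs{g_n(\beta)}<2^nq^n$, contrary
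to~\eqref{eq:gr}. So $\varepsilon g_n(\alpha_j)>q^n$ for some $j<d$ and $\varepsilon=\pm1$. The polynomial
$\varepsilon g_n-q^n$ is positive at~$\alpha_j$ and nonpositive at~$\alpha$. It is therefore nonzero, and it has a root
in $[\alpha,\alpha_j]$.
\end{proof}

To meet the hypothesis of the lemma, we centre the roots at~$0$ by the classical Tschirnhaus substitution, and then
move the origin to a power of two near~$\alpha$.

\begin{Thm}\label{thm:main}
$\vtc+\Div$, and hence $\vtc+\imul$, proves $\io$ for binary integers.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:div} and Theorem~\ref{thm:shep}, it suffices to assume $M\vDash\Div$ and show that every $\alpha\in R$
has a floor. Let $\alpha$ be a root of $F=\sum_{i\le d}a_ix^i\in Z[x]$, where $a_d\ne0$, so that $d\ge1$. By external
induction on~$d$, we may assume that all real roots of nonzero polynomials over~$Z$ of smaller degree have floors.

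We may replace $\alpha$ with $u\alpha+v$ for any $u,v\in Z$ with $u\ne0$. Indeed, if $u\alpha+v$ has a floor~$w$, then
$\alpha$ is within distance~$1$ of $(w-v)/u$, which has a floor by~$\Div$. Now $da_d\alpha+a_{d-1}$ is a root of
\[f(x)=d^da_d^{d-1}F\Bigl(\frac{x-a_{d-1}}{da_d}\Bigr),\]
a monic polynomial over~$Z$ of degree~$d$ with no $x^{d-1}$ term. We may thus assume that $\alpha$ is a root of a monic
$f\in Z[x]$ of degree~$d$ whose roots in~$C$, counted with multiplicity, sum to~$0$. Passing to $-\alpha$ and
$(-1)^df(-x)$ if necessary, we may also assume $\alpha\ge0$.

If $\alpha<1$, its floor is~$0$. Otherwise, let $s\in L$ be least such that $\alpha<2^{s+1}$; it exists by
Lemma~\ref{lem:def}. Then $q=2^s$ satisfies $q\le\alpha<2q$. Since the roots of~$f$ sum to~$0$, one of them,
say~$\beta$, has $\operatorname{Re}\beta\le0$. Consequently,
\[\abs{\alpha-2q}\le q\quad\text{and}\quad\abs{\beta-2q}\ge2q.\]
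By Lemma~\ref{lem:red} applied to $f(x+2q)$, the element $\alpha-2q$ is within distance~$1$ of a real root of a nonzero
polynomial over~$Z$ of degree less than~$d$. That root has a floor by the induction hypothesis, hence so does~$\alpha$.
\end{proof}

\section{Application to sharply bounded formulas}\label{sec:buss}

We now derive the strengthening of Theorem~\ref{thm:main} given in~\cite[Thm.~7.3]{j15}. As in that paper, the idea
is Mantzivis's~\cite{man}: on each residue class modulo a suitable standard power of two, a sharply bounded formula
defines a union of few intervals. We first need the floors of many roots at once. They come from Herbrand's theorem,
applied much as in~\cite[Prop.~3.7]{j15}.

\begin{Lem}\label{lem:par}
Assume $M\vDash\imul$. For every coded family of polynomials over~$Z$, some coded sequence contains the floors of all
roots in~$R$ of its nonzero members.
\end{Lem}
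\begin{proof}
Let $d$ be a standard bound on the degrees. Let $U$ be $\vtcb$ with a new function symbol $\mathrm{div}$ and the axiom
\[p>0\to p\cdot\mathrm{div}(y,p)\le y<p\cdot(\mathrm{div}(y,p)+1).\]
This is a universal theory. Choose an open formula $\vartheta(a_0,\dots,a_d,z_1,\dots,z_d)$ which says, in real-closed
fields, that either all $a_i$ vanish, or every root of $\sum_ia_ix^i$ lies in some $[z_j,z_j+1)$. By Theorems
\ref{thm:main} and~\ref{thm:shep}, $U$ proves $\forall\vec a\,\exists\vec z\,\vartheta$. Herbrand's theorem gives
finitely many terms $t(\vec a)$ whose values include the floors of all the roots whenever $\vec a\ne\vec0$.

Expand $M$ to a model of~$U$, putting $\mathrm{div}(y,p)=0$ for $p\le0$. As $\vec a$ runs through a coded family, the
values of each term form a coded family. This follows by induction on the term, using Lemma~\ref{lem:div}(i)
for~$\mathrm{div}$ and comprehension for the other symbols. Concatenate these finitely many families.
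\end{proof}

In the rest of this section, $\abs x$ denotes bit length. We use Buss's language~\cite{buss}, consisting of
$0,1,+,\cdot,\le$, $\abs x$, $\fl{x/2}$, and $x\mathbin\#y=2^{\abs x\cdot\abs y}$. Following~\cite{j15}, we add
$x\monus y=\max\{x-y,0\}$ and $2^{\min\{x,\abs y\}}$. A formula is \emph{sharply bounded} if each quantifier has the
form $\exists u\le\abs t$ or $\forall u\le\abs t$. We interpret such formulas in the nonnegative part of~$Z$ (the
$\mathit{RSUV}$ translation). Their quantified variables can be identified with unary numbers, which makes them $\tc$
formulas.

\begin{Thm}\label{thm:min}
$\vtc+\imul$ proves minimization, and hence induction, over nonnegative binary integers for sharply bounded formulas.
\end{Thm}
\begin{proof}
Assume $M\vDash\imul$. Let $\varphi(x)$ be sharply bounded, possibly with parameters, and suppose $\varphi(a)$ holds.
Let $c$ be the nesting depth of $\fl{\cdot/2}$ in~$\varphi$. As $c$ is standard, it suffices to fix $\sigma<2^c$ and find
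the least integer $y\in[0,a]$ with $\varphi(2^cy+\sigma)$, provided there is any such~$y$.

Let $\vec u$ be the quantified variables of~$\varphi$, renamed to be distinct. Substituting $x=2^cy+\sigma$, we view each
subterm of~$\varphi$ as a function $t(y,\vec u)$. The length of a term is polynomially bounded in the lengths of its
arguments. We can thus fix $n\in L$ bounding the ranges of all quantifiers for $y\le a$, and then $m\in L$ bounding the
lengths of all subterms for $y\le a$ and $\vec u\le n$.

A \emph{partition} is a coded sequence $\p{w_j:j<r}$ in $[0,a]$ that contains~$0$. Its $j$th \emph{piece} consists of the
integers $y\in[0,a]$ for which $w_j$ is the largest entry not exceeding~$y$. By induction on the length of a coded
sequence, if some of its entries satisfy a given $\tc$ formula, then there are a least and a greatest such entry. In
particular, the pieces cover $[0,a]$. We refine a partition by appending entries. A coded family indexed by the old
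pieces then yields one indexed by the new pieces, by looking up the first old piece that contains each new entry.

Given a coded family of polynomials, we can refine any partition so that each member has constant sign ($-$, $0$,
or~$+$) on each piece. To do so, append $z$ and $z+1$ for every $z$ in the sequence from Lemma~\ref{lem:par}, replacing
values outside $[0,a]$ by~$0$. If a member has different signs at integers $w<y$, it has a root $\alpha\in[w,y]$, and
$\fl\alpha$ or $\fl\alpha+1$ lies in $(w,y]$. So $w$ and~$y$ are not in the same piece.

\begin{Cl}
Let $t$ be a subterm of~$\varphi$ in which $\fl{\cdot/2}$ is nested to depth~$e$. There are a partition and a coded family
of polynomials $f_{j,\vec u}$ in the ring $Z+2^{c-e}Z[y]$ such that $t(y,\vec u)=f_{j,\vec u}(y)$ whenever $\vec u\le n$
and $y$ is in the $j$th piece.
\end{Cl}

We prove the claim by induction on~$t$, passing at each step to a common refinement of the partitions for the arguments.
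Variables, constants, parameters, sums, and products are immediate.
\begin{itemize}
\item For $\fl{t/2}$, each polynomial~$f$ representing~$t$ has even nonconstant coefficients. Replace it with
$(f-f(0))/2+\fl{f(0)/2}$.
\item For $t\monus s$, refine the partition so that the polynomials representing $t-s$ have constant signs. On the
$j$th piece, take that polynomial or~$0$ according to its sign at~$w_j$.
\item For $\abs t$, $t\mathbin\#s$, and $2^{\min\{t,\abs s\}}$, refine the partition so that $f-2^k$ and $f-k$ have
constant signs for all $k\le m$ and all $f$ representing an argument. For fixed~$\vec u$, the values $\abs t$, $\abs s$,
and $\min\{t,m\}$ are then constant on each piece, and they determine the value of the term. Take its value at~$w_j$ as
a constant polynomial.
\end{itemize}
This proves the claim.

Now take a common refinement of the partitions for all subterms. Refine it further so that $t-s$ has constant sign on
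each piece, for all subterms $t,s$ and all $\vec u\le n$. For fixed~$\vec u$, every atomic subformula and every quantifier
bound $u_i\le\abs t$ has constant truth value on each piece. The same therefore holds for $\varphi(2^cy+\sigma)$. The
required~$y$ is the least entry~$w_j$ that satisfies the $\tc$ formula $\varphi(2^cw_j+\sigma)$.
\end{proof}

\section{Conclusion}

We have derived open induction from division using ring operations, shifts, and induction over unary numbers, together
with basic facts about real-closed fields. Iterated sums and products enter the proof of Theorem~\ref{thm:main} only
through the geometric series that obtains $\Div$ from~$\imul$.

Since $\vtc$ proves $\imul$ by~\cite{j22}, Theorems \ref{thm:main} and~\ref{thm:min} hold for $\vtc$ alone, as was
observed there. We have not simplified that step, which formalizes the algorithm of~\cite{hab} and now accounts for
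nearly all the length of a proof of $\io$ in plain~$\vtc$.

\begin{Que}
Is there a short proof that $\vtc$ proves~$\Div$?
\end{Que}

\end{document}
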